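\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dstar}{\textup{(D$^*$)}}

\title[High-dimensional limits of generalized Wishart processes]
{A short proof of the high-dimensional limit theorem for generalized
Wishart processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Song, Yao and Yuan showed that the empirical eigenvalue measures of
generalized Wishart processes are almost surely relatively compact, and found
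an equation for their limit points. We deduce both results, path by path, from
one martingale estimate. No modulus of continuity for martingales and no
tightness criterion for processes is needed, and the proof extends to particle
systems. The original compactness proof uses a bound on the test functions that
is missing from its stated hypotheses. We show that the statement without this
bound is true exactly when the Lyapunov function is affine on no interval.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several classical models of random matrix theory are diffusions on the space of
$N\times N$ real symmetric matrices. Many of them are \emph{generalized Wishart
processes}, that is, solutions of
\[
 dX^N_t=g_N(X^N_t)\,dB_t\,h_N(X^N_t)+h_N(X^N_t)\,dB_t^{\intercal}\,g_N(X^N_t)
 +b_N(X^N_t)\,dt ,
\]
where $B$ is an $N\times N$ Brownian matrix and the real functions
$g_N,h_N,b_N$ are applied through the spectral calculus. Put
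\begin{equation}\label{eq:G}
 G_N(x,y)=g_N^2(x)h_N^2(y)+g_N^2(y)h_N^2(x).
\end{equation}
\citet{GM13} showed that, until they first collide, the eigenvalues solve
\begin{equation}\label{eq:sde}
 d\lambda_i^N=2g_N(\lambda_i^N)h_N(\lambda_i^N)\,dW_i
 +\Big(b_N(\lambda_i^N)+\sum_{j:j\ne i}
 \frac{G_N(\lambda_i^N,\lambda_j^N)}{\lambda_i^N-\lambda_j^N}\Big)dt,
 \qquad 1\le i\le N,
\end{equation}
with independent Brownian motions $W_i$. There are two basic examples.
\begin{itemize}
\item The choice $g_N=(2N)^{-1/2}$, $h_N=1$, $b_N=0$ gives the Brownian motion
of \citet{Dyson62}.
\item The choice $g_N(x)=\sqrt x$, $h_N=N^{-1/2}$, $b_N=p/N$ gives the Wishart
process of \citet{Bru89}, divided by $N$.
\end{itemize}

We are interested in the empirical measures
$L_N(t)=N^{-1}\sum_i\delta_{\lambda_i^N(t)}$ as $N\to\infty$. Their limits were
found for particular models by \citet{Chan92}, \citet{RS93}, \citet{CL97} and
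\citet{CG01}. The general system \eqref{eq:sde} was treated by \citet{SYY20},
whose main result has two parts. The sequence $\{L_N\}$ is almost surely
relatively compact (their Theorem~2.1), and the Stieltjes transform of each
limit point solves an integral equation (their Theorem~2.2). Related results
are due to \citet{MP19}, to \citet{Mal26} for root systems, and to
\citet{LMSY26} under nonlinear expectation.

Most of the work in these results goes into compactness. \citet{SYY20} follow
\citet[Section~4.3]{AGZ10}. They partition the time interval, estimate a
martingale on each piece, and deduce a H\"older modulus of continuity. They
then sum the exceptional probabilities over dimensions, test functions and time
scales, and apply a compactness lemma for measure-valued paths. \citet{MP19}
propagate moments and bound the fourth moments of increments, which gives
tightness of the laws under linear growth and an eighth moment condition.

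The argument closest to ours is that of \citet{RS93}, for constant diffusion
and repulsion coefficients; see its presentation in \citet[Section~2]{LLX14},
and also \citet{GLV26}. It splits each linear statistic into a Lipschitz part
and a vanishing martingale. From this it obtains tightness of the laws of the
real-valued processes, and then transfers tightness to the measure-valued
processes by a general criterion. Its conclusion concerns convergence in law.

We borrow this splitting, but use it for a fixed sample point, where neither of
the two tightness steps is needed. Compactness can only fail if $L_N(s)$ and
$L_N(t)$ have different limits while $t-s\to0$, and the splitting shows that no
test function can tell these limits apart. The only probabilistic input is that
the martingale vanishes almost surely, a fact which \citet{SYY20} and
\citet{MP19} also prove and use to identify the limit. Moreover, the It\^o
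correction in \eqref{eq:sde} is exactly the diagonal of the symmetrized
interaction. The drift is therefore described by one kernel, and the limit
equation follows from the uniform convergence of that kernel.

One point about the hypotheses needs care. The compactness proof of
\citet{SYY20} uses a drift bound for the test functions which their condition
(D) does not state. This bound appears explicitly in
\citet[Assumption~2]{LMSY26}. Theorem~\ref{thm:compact} below contains the
compactness theorem with this bound understood. We also settle the statement as
it is printed. It is true for every Lyapunov function that is affine on no
interval, such as $1+\ln(1+x^2)$, and then (D) can be omitted altogether. It is
false for every other Lyapunov function. The limit equation is proved under its
original hypotheses.

Section~\ref{sec:eig} contains the whole proof of the main result, and
Section~\ref{sec:particles} carries it over to particle systems. The printed
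form of condition (D) is examined in Section~\ref{sec:discussion}, on which the
earlier sections do not depend.

\section{Limit points of the empirical measure of the eigenvalues}
\label{sec:eig}

Fix $T>0$. We assume throughout that, for every $N$, the system \eqref{eq:sde}
has a strong solution with no explosion and no collision on $[0,T]$, and that
these solutions are defined on one probability space. Let $M_1(\R)$ be the set
of probability measures on $\R$, with a metric $d$ for weak convergence, and
give $C([0,T],M_1(\R))$ the uniform metric. Relative compactness and limit
points refer to the sequence $\{L_N(\omega)\}$ in this space, so subsequences
may depend on $\omega$. These are the notions used in the proofs of
\citet{SYY20}. We write $\la f,\mu\ra=\int f\,d\mu$, and $\|\cdot\|$ is the
supremum norm.

For a real or complex $f\in C^2(\R)$, set
\[
 Q_Nf(x,y)=NG_N(x,y)\,\frac{f'(x)-f'(y)}{x-y},\qquad
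 K_Nf(x,y)=f'(x)b_N(x)+\tfrac12Q_Nf(x,y),
\]
where the quotient means $f''(x)$ if $x=y$. We call $f$ \emph{admissible} if
there are a constant $C$ and positive integers $N_0,l$ such that
\begin{gather}
 \|f'b_N\|+\|Q_Nf\|\le C\qquad\text{for } N\ge N_0,\label{eq:drift}\\
 \sum_{N\ge N_0}\Big(\frac{\|f'g_Nh_N\|^2}{N}\Big)^{l}<\infty.\label{eq:noise}
\end{gather}
In this definition and in Lemma~\ref{lem:main}, the function $f$ may depend on
$N$ as long as $C$ and $l$ do not. This freedom is used only in
Section~\ref{sec:discussion}.

The conditions of \citet{SYY20} read as follows.
\begin{itemize}
\item[(A)] Some positive $\varphi\in C^2(\R)$ with $\varphi(x)\to\infty$ as
$|x|\to\infty$ satisfies $\sup_N\|\varphi'b_N\|<\infty$, and satisfies
\eqref{eq:noise} with $N_0=1$ and some $l$.
\item[(B)] $\sup_N\|Q_N\varphi\|<\infty$.
\item[(C)] $\sup_N\la\varphi,L_N(0)\ra<\infty$ almost surely.
\item[(D)] Some sequence $\{\tilde f_k\}$ of $C^2$ functions, dense in
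$C_0(\R)$, satisfies \eqref{eq:noise} with $N_0=1$ and some $l\ge2$.
\end{itemize}
By (A) and (B), $\varphi$ is admissible. We use the last condition in the
following form.
\begin{itemize}
\item[\Dstar] There is a countable family $\mathcal F$ of bounded admissible
functions, not depending on $N$, such that two probability measures which agree
on $\mathcal F$ are equal.
\end{itemize}

\begin{remark}\label{rem:D}
In the proof of Theorem~2.1 of \citet{SYY20}, the estimates of Steps~1 and~2
are derived for functions satisfying \eqref{eq:drift}, and Step~3 applies them
to each $\tilde f_k$. The hypothesis used there is thus (D) together with
\eqref{eq:drift} for each $\tilde f_k$. It implies \Dstar.
\end{remark}

\begin{lemma}\label{lem:main}
If $f$ is admissible, then
\begin{equation}\label{eq:main}
 \la f,L_N(t)\ra=\la f,L_N(0)\ra
 +\int_0^t\la K_Nf,L_N(s)^{\otimes2}\ra\,ds+R_N(t),
\end{equation}
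where $\|K_Nf\|\le C$ for $N\ge N_0$, and $\sup_{t\le T}|R_N(t)|\to0$ almost
surely.
\end{lemma}

\begin{proof}
We may take $f$ real and $N\ge N_0$. Apply It\^o's formula to
$N^{-1}\sum_if(\lambda_i^N)$. The two interaction terms of a pair $i<j$ add up
to $N^{-2}Q_Nf(\lambda_i^N,\lambda_j^N)$. The second order term of particle $i$
is $N^{-2}Q_Nf(\lambda_i^N,\lambda_i^N)$, because
$G_N(x,x)=2g_N^2(x)h_N^2(x)$. Hence
\[
 d\la f,L_N\ra=dM_N+\Big(\la f'b_N,L_N\ra
 +\frac1{N^2}\sum_{i\le j}Q_Nf(\lambda_i^N,\lambda_j^N)\Big)dt,
\]
where $M_N(t)=\frac2N\sum_i\int_0^t(f'g_Nh_N)(\lambda_i^N)\,dW_i$. Since $Q_Nf$
is symmetric, the bracket differs from $\la K_Nf,L_N^{\otimes2}\ra$ by half of
its diagonal terms. So $|R_N-M_N|\le CT/(2N)$.

The Burkholder--Davis--Gundy inequality states that
$\mathbb E\sup_{t\le T}|M(t)|^{2l}\le c_l\,\mathbb E\big([M]_T^l\big)$ for
every continuous local martingale $M$ with $M(0)=0$. It gives
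\[
 \mathbb E\sum_{N\ge N_0}\sup_{t\le T}|M_N(t)|^{2l}
 \le c_l\sum_{N\ge N_0}\Big(\frac{4T\|f'g_Nh_N\|^2}{N}\Big)^l<\infty .
\]
The random series thus converges almost surely, and its terms tend to zero.
\end{proof}

\begin{theorem}\label{thm:compact}
Under \textup{(A)}, \textup{(B)}, \textup{(C)} and \Dstar, the sequence
$\{L_N\}$ is almost surely relatively compact in $C([0,T],M_1(\R))$.
\end{theorem}

\begin{proof}
Fix a sample point at which (C) holds and the conclusion of
Lemma~\ref{lem:main} holds for $\varphi$ and for every $f\in\mathcal F$.

\textbf{Step 1.} By \eqref{eq:main} and (C),
$\sup_{N,t}\la\varphi,L_N(t)\ra<\infty$. The measures $L_N(t)$ are therefore
tight, and by Prokhorov's theorem they lie in one compact subset of $M_1(\R)$.
By the Arzel\`a--Ascoli theorem, it remains to show that the paths $L_N$ are
equicontinuous.

\textbf{Step 2.} Suppose they are not. Then there are indices $N_m$ and times
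$s_m,t_m$ with $t_m-s_m\to0$ and $\inf_m d(L_{N_m}(s_m),L_{N_m}(t_m))>0$. Each
path is uniformly continuous, so $N_m\to\infty$. By Step~1, we may assume that
$L_{N_m}(s_m)\to\nu$ and $L_{N_m}(t_m)\to\nu'$, and then $\nu\ne\nu'$. But for
$f\in\mathcal F$, \eqref{eq:main} gives
\begin{equation}\label{eq:nojump}
 \big|\la f,L_{N_m}(t_m)\ra-\la f,L_{N_m}(s_m)\ra\big|
 \le C|t_m-s_m|+2\sup_{t\le T}|R_{N_m}(t)|\longrightarrow0 .
\end{equation}
So $\nu$ and $\nu'$ agree on $\mathcal F$, which contradicts \Dstar.
\end{proof}

\begin{theorem}\label{thm:equation}
Suppose that $b_N\to b$ and $NG_N\to G$ uniformly, where $b$ and $G$ are
continuous and
\begin{equation}\label{eq:growth}
 \sup_x\frac{|b(x)|}{1+x^2}<\infty,\qquad
 \sup_{x,y}\frac{|G(x,y)|}{(1+|x|)(1+y^2)}<\infty .
\end{equation}
Suppose also that $L_N(0)\to\mu_0$ weakly, almost surely. Then, almost surely,
every limit point $\mu$ of $\{L_N\}$ in $C([0,T],M_1(\R))$ satisfies
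\begin{equation}\label{eq:limit}
\begin{split}
 \int\frac{\mu_t(dx)}{z-x}=\int\frac{\mu_0(dx)}{z-x}
 &+\int_0^t\!\int\frac{b(x)}{(z-x)^2}\,\mu_s(dx)\,ds\\
 &+\int_0^t\!\iint\frac{G(x,y)}{(z-x)(z-y)^2}\,\mu_s(dx)\mu_s(dy)\,ds
\end{split}
\end{equation}
for all $t\in[0,T]$ and $z\in\C\setminus\R$.
\end{theorem}

\begin{proof}
Let $r(x)=(z-x)^{-1}$. Then $|r(x)|\le c_z/(1+|x|)$, with $c_z$ locally bounded
on $\C\setminus\R$. From $r'=r^2$ and $r(x)-r(y)=(x-y)r(x)r(y)$ we get
\begin{equation}\label{eq:resolvent}
\begin{split}
 Q_Nr(x,y)&=NG_N(x,y)\big(r(x)r(y)^2+r(x)^2r(y)\big),\\
 |r'g_Nh_N|^2(x)&=\frac{|r(x)\,Q_Nr(x,x)|}{4N}.
\end{split}
\end{equation}
By \eqref{eq:growth} and the symmetry of $G$, the functions $r'b_N$ and $Q_Nr$
converge uniformly to bounded continuous functions. This gives
\eqref{eq:drift}, and the second identity then gives \eqref{eq:noise} with
$l=1$. So $r$ is admissible, and $K_Nr$ converges uniformly to the bounded
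continuous kernel
\[
 K(x,y)=b(x)r(x)^2+\tfrac12G(x,y)\big(r(x)r(y)^2+r(x)^2r(y)\big).
\]

Fix a sample point at which $L_N(0)\to\mu_0$ and the conclusion of
Lemma~\ref{lem:main} holds for $r$, for all $z$ in a countable dense subset of
$\C\setminus\R$. If $L_N\to\mu$ along a subsequence, then
$L_N(s)^{\otimes2}\to\mu_s^{\otimes2}$ weakly along it, for each $s$. Bounded
convergence in \eqref{eq:main} yields
\[
 \la r,\mu_t\ra=\la r,\mu_0\ra+\int_0^t\la K,\mu_s^{\otimes2}\ra\,ds ,
\]
which is \eqref{eq:limit} because $G$ is symmetric. Both sides of
\eqref{eq:limit} are continuous in $z$ by dominated convergence, so it holds on
all of $\C\setminus\R$.
\end{proof}

When the two theorems are used together, no condition on test functions is
needed.

\begin{corollary}\label{cor:both}
Assume \textup{(A)}, \textup{(B)}, \textup{(C)} and the hypotheses of
Theorem~\ref{thm:equation}. Then, almost surely, $\{L_N\}$ is relatively
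compact and all its limit points satisfy \eqref{eq:limit}.
\end{corollary}

\begin{proof}
The countably many functions $r$ used above are bounded and admissible. They
satisfy \Dstar, since a probability measure is determined by its Stieltjes
transform.
\end{proof}

\section{Limit points of the empirical measure of a particle system}
\label{sec:particles}

The same proof applies to the systems of \citet{GM14},
\begin{equation}\label{eq:particles}
 dx_i^N=\sigma_i^N(x_i^N)\,dW_i+\Big(b_N(x_i^N)+\sum_{j:j\ne i}
 \frac{H_N(x_i^N,x_j^N)}{x_i^N-x_j^N}\Big)dt,\qquad 1\le i\le N,
\end{equation}
where $H_N$ is nonnegative and symmetric. We again assume that there are strong
solutions with no explosion and no collision on $[0,T]$. In this section $L_N$
is the empirical measure of the $x_i^N$, and $Q_N$, $K_N$ are defined with
$H_N$ in place of $G_N$. We now call $f$ admissible if, for some $C$, $N_0$
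and $l$,
\[
 \sup_{N\ge N_0}\Big(\|f'b_N\|+\|Q_Nf\|+\max_i\|f''(\sigma_i^N)^2\|\Big)\le C,
 \qquad
 \sum_{N\ge N_0}\Big(\frac{\max_i\|f'\sigma_i^N\|^2}{N}\Big)^l<\infty .
\]
The next statement contains Theorems~3.1 and~3.2 of \citet{SYY20}. In the
first of these, the drift bounds on the test functions are understood as in
Remark~\ref{rem:D}.

\begin{theorem}\label{thm:particles}
\textup{(i)} Suppose that \Dstar\ holds, and that \textup{(C)} holds for a
positive admissible $\varphi$ with $\varphi(x)\to\infty$ as $|x|\to\infty$.
Then $\{L_N\}$ is almost surely relatively compact in $C([0,T],M_1(\R))$.

\textup{(ii)} Assume the hypotheses of Theorem~\ref{thm:equation}, with $H_N,H$
in place of $G_N,G$. Let $\sigma$ be continuous with $\sigma^2/(1+|x|^3)$
bounded, and suppose that, for some positive integer $l$,
\[
 \max_i\Big\|\frac{(\sigma_i^N)^2-\sigma^2}{1+|x|^3}\Big\|\to0,\qquad
 \sum_N\Big(\frac1N\max_i\Big\|\frac{\sigma_i^N}{1+x^2}\Big\|^2\Big)^l<\infty .
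\]
Then, almost surely, every limit point of $\{L_N\}$ satisfies \eqref{eq:limit}
with $H$ in place of $G$ and with the term
$\int_0^t\int\sigma(x)^2(z-x)^{-3}\mu_s(dx)\,ds$ added on the right.
\end{theorem}

\begin{proof}
Let $f$ be admissible and $N\ge N_0$. The drift of $\la f,L_N\ra$ is now
\[
 \la f'b_N,L_N\ra+\frac1{N^2}\sum_{i<j}Q_Nf(x_i^N,x_j^N)+S_Nf,\qquad
 S_Nf=\frac1{2N}\sum_if''(x_i^N)\,\sigma_i^N(x_i^N)^2 .
\]
This is within $C/(2N)$ of $\la K_Nf,L_N^{\otimes2}\ra+S_Nf$, which is bounded
by $C$. For real $f$, the martingale part has quadratic variation at most
$T\max_i\|f'\sigma_i^N\|^2/N$. Hence Lemma~\ref{lem:main} holds with $S_Nf$
added to the integrand in \eqref{eq:main}, and the proof of
Theorem~\ref{thm:compact} gives (i).

For (ii), the functions $r'b_N$ and $Q_Nr$ converge as before. Since $r'=r^2$
and $r''=2r^3$, the hypotheses on $\sigma_i^N$ show that $r$ is admissible and
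that $S_Nr-\la\sigma^2r^3,L_N\ra\to0$ uniformly on $[0,T]$. The function
$\sigma^2r^3$ is bounded and continuous, so the proof of
Theorem~\ref{thm:equation} applies with $\sigma(x)^2r(x)^3$ added to $K(x,y)$.
\end{proof}

\section{Discussion on condition (D)}\label{sec:discussion}

We return to \eqref{eq:sde} and to the notation of Section~\ref{sec:eig}.
Whether (A)--(D), taken literally, imply relative compactness depends only on
the function $\varphi$. The positive part of the answer uses the product form
\eqref{eq:G}, and we do not claim it for \eqref{eq:particles}. All intervals
below have positive length.

\begin{theorem}\label{thm:literal}
Let $\varphi\in C^2(\R)$ be positive, with $\varphi(x)\to\infty$ as
$|x|\to\infty$.
\begin{itemize}
\item[(i)] If $\varphi$ is affine on no interval, then \textup{(A)},
\textup{(B)} and \textup{(C)} imply that $\{L_N\}$ is almost surely relatively
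compact in $C([0,T],M_1(\R))$.
\item[(ii)] If $\varphi$ is affine on some interval, then there is a system
\eqref{eq:sde}, with smooth coefficients and no explosion or collision, which
satisfies \textup{(A)--(D)} and for which no subsequence of $\{L_N\}$
converges.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of \textup{(i)}]
We construct admissible step functions, which take the place of $\mathcal F$.
Fix rationals $a<c$. The continuous function $\varphi'$ is not constant on
$(a,c)$, so it takes three distinct nonzero values there. Hence there are
$\delta>0$ and compact intervals $J_1,J_2,J_3\subset(a,c)$ such that the four
sets $\{0\}$, $\varphi'(J_1)$, $\varphi'(J_2)$, $\varphi'(J_3)$ are at mutual
distance at least $2\delta$. By (B), there is $C_1>0$ such that, for all $N$,
\begin{equation}\label{eq:B}
 \frac{NG_N(x,y)}{1+|y|}\,|\varphi'(x)-\varphi'(y)|\le C_1,
 \qquad x\in[a,c],\ y\in\R .
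\end{equation}

\textbf{Step 1.} We claim that for each $N$ there is $p(N)\in\{1,2,3\}$ with
\begin{equation}\label{eq:good}
 \frac{NG_N(x,y)}{1+|y|}\le\frac{2C_1}{\delta},\qquad x\in J_{p(N)},\ y\in\R .
\end{equation}
By \eqref{eq:G}, the left side is a sum of two products $u(x)v(y)$ with
$u,v\ge0$. Suppose that one of these products exceeds $C_1/\delta$ at two
points $(x,y)$ and $(x',y')$ of $[a,c]\times\R$, labelled so that
$v(y)\ge v(y')$. Then it also exceeds $C_1/\delta$ at $(x',y)$. By
\eqref{eq:B}, both $\varphi'(x)$ and $\varphi'(x')$ are at distance less than
$\delta$ from $\varphi'(y)$. So $x$ and $x'$ cannot lie in two different
intervals $J_p$. Each of the two products therefore exceeds $C_1/\delta$ in at
most one of the three strips $J_p\times\R$, and \eqref{eq:good} holds on a
remaining strip.

\textbf{Step 2.} For $p=1,2,3$, choose a smooth nondecreasing function $\chi_p$
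going from $0$ to $1$, with $\chi_p'$ supported in $J_p$. Put
$f_N=\chi_{p(N)}$. There is a constant $C_2$, independent of $N$, such that
\[
 |f_N'|\le C_2|\varphi'|\ \text{ on }\R,\qquad
 \Big|\frac{f_N'(x)-f_N'(y)}{x-y}\Big|\le\frac{C_2}{1+|y|}
 \ \text{ on }[a,c]\times\R .
\]
The first bound holds because $|\varphi'|\ge2\delta$ on each $J_p$, and the
second because $\chi_p'$ and $\chi_p''$ are bounded. By the first bound and
(A), $\|f_N'b_N\|$ is bounded and \eqref{eq:noise} holds. The kernel $Q_Nf_N$
is symmetric, and it vanishes unless $x$ or $y$ lies in $J_{p(N)}$. So the
second bound and \eqref{eq:good} give $\|Q_Nf_N\|\le2C_1C_2/\delta$. Thus $f_N$
is admissible, and $\mathbf 1_{(c,\infty)}\le f_N\le\mathbf 1_{[a,\infty)}$.

\textbf{Step 3.} Almost surely, the conclusion of Lemma~\ref{lem:main} holds
for $\varphi$ and for the functions $f_N$ attached to every rational pair
$a<c$. We follow the proof of Theorem~\ref{thm:compact}, in which only the
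equality $\nu=\nu'$ needs a new argument. By \eqref{eq:nojump} with $f=f_{N_m}$
and the portmanteau theorem,
\[
 \nu'((c,\infty))\le\liminf_m\la f_{N_m},L_{N_m}(t_m)\ra
 =\liminf_m\la f_{N_m},L_{N_m}(s_m)\ra\le\nu([a,\infty)).
\]
Given $x\in\R$, take $x<a<c$ and let $c\downarrow x$. This gives
$\nu'((x,\infty))\le\nu((x,\infty))$. Exchanging $s_m$ and $t_m$ gives the
reverse inequality, so $\nu=\nu'$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We take $b_N=0$. If $(\lambda_i^N)$ solves \eqref{eq:sde} with coefficients
$g,h$, and $\rho>0$, then $(x_0+\rho\lambda_i^N)$ solves it with coefficients
$\sqrt\rho\,g((x-x_0)/\rho)$ and $\sqrt\rho\,h((x-x_0)/\rho)$. So we may assume
that $\varphi$ is affine on $[-4,4]$.

Let $h$ be smooth, with compact support in $(0,4)$ and $h=1$ on $[1,3]$. Put
$h_N(x)=h(x)$ and $g_N(x)=h(-x)$. Start $\lfloor N/2\rfloor$ particles at
distinct points of $(1,2)$, and the others at distinct points of $(-2,-1)$.
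Then (C) holds. Conditions (A) and (D) hold because $b_N=g_Nh_N=0$. Since $G_N$
vanishes outside $(-4,4)^2$, we have $Q_N\varphi=0$, which gives (B).

There is no noise, and $G_N$ vanishes near the diagonal. So
$k(x,y)=G_N(x,y)/(x-y)$ extends to a smooth compactly supported function, and
\eqref{eq:sde} is an ordinary differential equation with a unique global
solution. The particles never collide, because they are integral curves of the
same Lipschitz vector field $\sum_jk(\cdot,\lambda_j^N(t))$.

Let $N\ge\max(2,2/T)$. As long as all $|\lambda_i^N|$ lie in $[1,3]$, each
particle is repelled exactly by those of the opposite sign. There are between
$N/3$ and $N$ of these, at distances between $2$ and $6$. Hence
\[
 \frac N{18}\le\frac{d}{dt}|\lambda_i^N|\le\frac N2 .
\]
It follows that all $|\lambda_i^N|$ stay in $[1,3]$ up to time $2/N$, and that
each has increased by at least $1/9$ by then. For $f(x)=\min(|x|,3)$ we obtain
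\[
 \la f,L_N(2/N)\ra-\la f,L_N(0)\ra\ge\tfrac19 .
\]
Along a subsequence converging in $C([0,T],M_1(\R))$, the left side would tend
to zero. So there is no such subsequence.
\end{proof}

\end{document}
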